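\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\oR}{\mathbb{R}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\oE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\lp}{\mathord{\bigcirc}}
\newcommand{\join}[1]{\mathbin{\overset{#1}{\vee}}}
\newcounter{sec}
\newcommand{\sect}[2]{\refstepcounter{sec}\section*{\boldmath\thesec. #2}\label{#1}}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\bx}{\hspace*{\fill}\rule{4pt}{8pt}\par\medskip}

\begin{document}

\begin{center}
{\large\bf AN ELEMENTARY PROOF OF THE CHARACTERIZATION\\[1mm]
OF PARTITION FUNCTIONS FOR 3-GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
A {\em 3-graph} is a connected cubic graph with a cyclic order of the edge ends at every vertex.
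Regts, Schrijver, and Sevenster showed that the partition functions of real vertex models on
3-graphs are precisely the `weakly reflection positive' functions.
We give a short, self-contained proof of their theorem.

The tools are the Cauchy-Schwarz inequality, moments of Gaussian variables, and compactness of
the sphere. No representation theory, invariant theory, or algebraic geometry is needed.

}

\sect{s:intro}{Introduction}

By a {\em cubic cyclic graph} we mean a finite 3-regular graph, possibly with loops and parallel
edges, in which the three edge ends at every vertex are cyclically ordered.
Some components may be copies of the {\em vertexless loop} $\lp$, which has one edge and no vertices.
Write $\GG'$ for the set of these graphs, up to isomorphism, and $\GG$ for the set of connected
ones, the {\em $3$-graphs}.
Reading disjoint union as multiplication, we view $\GG'$ as the set of monomials of the polynomial
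ring $\oR[\GG]$. Every $f:\GG\to\oR$ is tacitly extended to an algebra homomorphism $\oR[\GG]\to\oR$.

Let $n\in\oZ_+=\{0,1,2,\ldots\}$ and $[n]:=\{1,\ldots,n\}$.
Let $W_n$ be the Euclidean space of tensors $c\in(\oR^n)^{\otimes3}$ with $c_{ijl}=c_{jli}$ for all $i,j,l$.
An element $c$ of $W_n$ is a {\em real vertex model} (de la Harpe and Jones [8]), and its
{\em partition function} is given by
\begin{equation}\label{e:pf}
f_c(G):=\sum_{\varphi:E(G)\to[n]}\ \prod_{v\in V(G)}c_{\varphi(e_1)\varphi(e_2)\varphi(e_3)},
\end{equation}
with $(e_1,e_2,e_3)$ the cyclic order at $v$.
This formula is multiplicative over components, and $f_c(\lp)=n$.

For $G,H\in\GG'$ and $k\in\oZ_+$, take a sequence $u_1,\ldots,u_k$ of distinct vertices of $G$
and a sequence $v_1,\ldots,v_k$ of distinct vertices of $H$.
In the disjoint union $GH$, delete these vertices, and for each $s\in[k]$ glue the loose ends at $u_s$
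to those at $v_s$ along one of the three bijections that preserve the cyclic order.
The {\em $k$-join} $G\join{k}H\in\oR[\GG]$ is $3^{-k}$ times the sum of the resulting graphs, over all
choices of sequences and bijections. It is extended bilinearly to $\oR[\GG]$.
We say that $f$ is {\em weakly reflection positive} if the symmetric bilinear form
$(\gamma,\eta)\mapsto f(\gamma\join{k}\eta)$ on $\oR[\GG]$ is positive semidefinite for every $k\in\oZ_+$.
The following result is due to Regts, Schrijver, and Sevenster [13].

\medskip
\noindent{\bf Theorem.}
{\it Let $f:\GG\to\oR$. There exist $n\in\oZ_+$ and $c\in W_n$ with $f=f_c$
if and only if $f$ is weakly reflection positive.}

\medskip
Characterizations of this kind go back to Freedman, Lov\'asz, and Schrijver [5] and Szegedy [15].
The proof in [13] has two main parts.
The first shows that $f(\lp)$ is an integer, by the Hanlon-Wales theorem on Brauer algebras [7] and an
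analysis of the signs in a Young symmetrizer.
The second obtains a complex model from the first fundamental theorem of invariant theory and the
Nullstellensatz, and then a real one from the Procesi-Schwarz theorem [12].
The same route is taken for virtual links in [14], and we know of no other earlier proof.
(Moustrou, Riener, and Schabert [11] give an elementary proof of the Procesi-Schwarz theorem for finite
groups, but the group needed in [13] is $O(n)$.)

We replace both parts. Integrality comes from the Gaussian expectation of one squared determinant.
The model comes from one Cauchy-Schwarz inequality, which bounds $f$ by a maximum over a complex
sphere; multiplying by high powers of the theta graph then moves the maximum to the real sphere.

Several ingredients are borrowed.
Identity \eqref{e:join} below is the $k$-join lemma of [13] with $f$ applied to it, and
Lemma \ref{l:der} is also from [13]; we prove both.
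In [13] the identity serves to show that $f(\gamma)=0$ if $f(\gamma\join{k}\gamma)=0$.
Our point is that its quantitative form, Lemma \ref{l:cs}, makes the invariant theory unnecessary.
The polynomial $\mu$ in Section \ref{s:int} is the Hanlon-Wales eigenvalue chosen in [13].
That such eigenvalues are related to Gaussian moments is known (cf.\ Matsumoto [10]), and we compute
the moment by the decomposition of Bartlett [2].
Squaring to rule out cancellation was used in a related setting by B\"urgisser, Christandl, and
Ikenmeyer [4].
The inner product \eqref{e:mon} is a multiple of Bombieri's [3], and its integral form is found in
Bargmann [1]. Passing to powers and multiplying by a peak function are standard devices for
uniform algebras (cf.\ [6]).

Sections \ref{s:cs}--\ref{s:int} contain one lemma each, and Section \ref{s:proof} derives the theorem.
Throughout, $\gamma\in\oR[\GG]$ is {\em homogeneous of degree $k$} if it is a linear combination of
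graphs with $k$ vertices.

\sect{s:cs}{A $k$-join inequality}

Let $\vartheta$ be the 3-graph consisting of two vertices and three parallel edges, with the same cyclic
order at both vertices.

\begin{lemma}\label{l:cs}
Let $f$ be weakly reflection positive and $t:=f(\vartheta)$. Then $t\geq0$, and each homogeneous
$\gamma$ of degree $k$ satisfies
\begin{equation}\label{e:cs}
k!^2f(\gamma)^2\leq t^kf(\gamma\join{k}\gamma).
\end{equation}
\end{lemma}

\pf
Joining a vertex $u$ to one vertex of a copy of $\vartheta$ merely puts the other vertex of that copy in
the place of $u$. In particular $\vartheta\join{1}\vartheta=4\vartheta$, so $t\geq0$.

Put $\eta:=(\vartheta-t)^k$. Then for each $G\in\GG'$, with $m$ vertices say,
\begin{equation}\label{e:join}
f(G\join{k}\eta)=2^kk!^2\binom{m}{k}f(G).
\end{equation}
Indeed, expand $\eta$ as a sum over the subsets of $k$ labeled copies of $\vartheta$.
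Fix the $u_s$, the $v_s$, and the bijections, and suppose that the $v_s$ meet exactly $j$ of the copies.
The corresponding terms of $G\join{k}\eta$ add up to a multiple of $(\vartheta-t)^{k-j}$, on which $f$
vanishes if $j<k$.
If $j=k$, the resulting graph is $G$, and there are $k!\binom{m}{k}$ choices for the $u_s$ and $2^kk!$ for
the $v_s$. This gives \eqref{e:join}.

It follows that $f(\gamma\join{k}\eta)=2^kk!^2f(\gamma)$ and
\begin{equation}
f(\eta\join{k}\eta)=2^kk!^2t^k\sum_{i=0}^k(-1)^{k-i}\binom{k}{i}\binom{2i}{k}=4^kk!^2t^k,
\end{equation}
the sum being the coefficient of $y^k$ in $((1+y)^2-1)^k$.
So \eqref{e:cs} is the Cauchy-Schwarz inequality for $\gamma$ and $\eta$.
\bx

\sect{s:der}{Joins and derivatives}

For each orbit of the cyclic shift on $[n]^3$, take the coordinate $\sqrt{r}\,c_{ijl}$ on $W_n$, where
$(i,j,l)$ lies in the orbit and $r$ is its size.
This gives orthonormal coordinates $x_1,\ldots,x_N$, with $N=(n^3+2n)/3$.
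Define the algebra homomorphism $p_n:\oR[\GG]\to\oR[x_1,\ldots,x_N]$ by $p_n(\gamma)(c):=f_c(\gamma)$.
It maps homogeneous elements of degree $k$ to homogeneous polynomials of degree $k$, and
$p_n(\vartheta)=x_1^2+\cdots+x_N^2$.

With $\partial_a:=\partial/\partial x_a$, define for polynomials $p$ and $q$
\begin{equation}
\langle p,q\rangle_k:=\sum_{a_1,\ldots,a_k\in[N]}
(\partial_{a_1}\cdots\partial_{a_k}p)(\partial_{a_1}\cdots\partial_{a_k}q).
\end{equation}
If $p=\sum_\alpha p_\alpha x^\alpha$ and $q=\sum_\alpha q_\alpha x^\alpha$ are homogeneous of degree $k$,
this is a number:
\begin{equation}\label{e:mon}
\langle p,q\rangle_k=k!\sum_\alpha\alpha!\,p_\alpha q_\alpha,
\quad\text{where }\alpha!:=\alpha_1!\cdots\alpha_N!.
\end{equation}
By the chain rule, this number does not change if $p$ and $q$ are composed with the same linear isometry
of $W_n$.

\begin{lemma}\label{l:der}
$p_n(\gamma\join{k}\eta)=\langle p_n(\gamma),p_n(\eta)\rangle_k$ for all $\gamma,\eta\in\oR[\GG]$ and
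$k,n\in\oZ_+$.
\end{lemma}

\pf
By bilinearity it is enough to consider graphs $G$ and $H$.
Let $w_1,\ldots,w_N$ be the orthonormal basis of $W_n$ belonging to our coordinates.
By the product rule, $\partial_{a_1}\cdots\partial_{a_k}p_n(G)$ is the sum, over all sequences
$u_1,\ldots,u_k$ of distinct vertices, of expression \eqref{e:pf} with $w_{a_s}$ in place of $c$ at $u_s$.
The same holds for $H$, with vertices $v_s$.
Multiply the two expressions and sum over $a_1,\ldots,a_k$. The factors at $u_s$ and $v_s$ combine to
\begin{equation}
\sum_{a=1}^N(w_a)_{ijl}(w_a)_{i'j'l'}=
\tfrac13(\delta_{ii'}\delta_{jj'}\delta_{ll'}+\delta_{ij'}\delta_{jl'}\delta_{li'}
+\delta_{il'}\delta_{ji'}\delta_{lj'}),
\end{equation}
as both sides give the matrix of the orthogonal projection of $(\oR^n)^{\otimes3}$ onto $W_n$.
Each term on the right forces the edge colors to agree along one of the three bijections used in the join.
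So the colorings that survive are exactly those of the glued graph, including any new vertexless loops.
\bx

If $\gamma$ is homogeneous of degree $k$, then the graphs in $\gamma\join{k}\gamma$ have no vertices.
Hence $\gamma\join{k}\gamma=h_\gamma(\lp)$ for a polynomial $h_\gamma$ in one variable, and for all $f$ and $n$:
\begin{equation}\label{e:h}
f(\gamma\join{k}\gamma)=h_\gamma(f(\lp))
\quad\text{and}\quad
h_\gamma(n)=\langle p_n(\gamma),p_n(\gamma)\rangle_k.
\end{equation}

\sect{s:int}{The value $f(\lp)$}

We use two classical moment formulas.
If $\xi_1,\ldots,\xi_{2m}$ are jointly Gaussian with mean 0, then $\oE(\xi_1\cdots\xi_{2m})$ is the sum, over
all perfect matchings $M$ on $[2m]$, of $\prod_{\{i,j\}\in M}\oE(\xi_i\xi_j)$ (Wick's formula, due to
Isserlis [9]).
If $\rho$ is the squared length of a standard Gaussian vector in $\oR^d$, then
$\oE\rho^m=d(d+2)\cdots(d+2m-2)$.

\begin{lemma}\label{l:int}
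Each weakly reflection positive $f$ takes a nonnegative integer value on $\lp$.
\end{lemma}

\pf
Let $y:=f(\lp)$. By \eqref{e:h}, $h_\gamma(y)\geq0$ for each homogeneous $\gamma$.
Since $h_\vartheta(n)=4N=\frac43n(n^2+2)$ for all $n$, we have $y\geq0$.
Suppose that $k-2<y<k-1$ for some integer $k\geq2$. We construct $\gamma$ with $h_\gamma(y)<0$.

Let $n\geq k$, and regard each $c\in W_n$ as a trilinear form on $\oR^n$.
For $g=(g_1,\ldots,g_k)\in(\oR^n)^k$, define a homogeneous polynomial $D_g$ of degree $2k$ on $W_n$ by
\begin{equation}\label{e:D}
D_g(c):=\Big(\det\big(c(g_1,g_i,g_j)\big)_{i,j=1}^k\Big)^2.
\end{equation}
Take for $g_1,\ldots,g_k$ independent standard Gaussian vectors.
Expanding \eqref{e:D} gives a signed sum of products of $2k$ factors $c(g_1,g_i,g_j)$.
By Wick's formula, such a product has expectation $\sum_Mf_c(G_M)$.
Here $M$ ranges over those perfect matchings of the $6k$ argument positions that only pair positions
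holding the same $g_i$, and $G_M$ is the cubic cyclic graph with the factors as vertices and $M$ as edge set.
So there is a homogeneous $\gamma$ of degree $2k$, independent of $n$ and not involving $\lp$, with
\begin{equation}\label{e:ED}
p_n(\gamma)=\oE D_g\quad\text{for all }n\geq k.
\end{equation}

Let $b=(b_1,\ldots,b_k)$ consist of the first $k$ standard basis vectors of $\oR^n$, and put
\begin{equation}
\lambda:=\langle p_n(\gamma),D_b\rangle_{2k}.
\end{equation}
The polynomial $D_b$ only involves coordinates of $W_k$, and monomials in these coordinates have the same
coefficients in $p_n(\gamma)$ as in $p_k(\gamma)$. So by \eqref{e:mon}, $\lambda$ does not depend on $n$.

Gram-Schmidt orthogonalization gives an orthogonal $n\times n$ matrix $U$ and an upper triangular
$k\times k$ matrix $R$ with $g_j=\sum_iR_{ij}Ub_i$.
The matrix in \eqref{e:D} then equals $R_{11}R^{\sf T}AR$, where $A$ is the corresponding matrix for $Ub$.
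Hence, with $\rho_i:=R_{ii}^2$,
\begin{equation}\label{e:GS}
D_g=\rho_1^{k+2}\rho_2^2\cdots\rho_k^2\,D_{Ub}.
\end{equation}
The isometry $c\mapsto c(U\cdot,U\cdot,U\cdot)$ of $W_n$ turns $D_b$ into $D_{Ub}$.
It fixes $p_n(\gamma)$, by \eqref{e:ED} and the orthogonal invariance of the Gaussian distribution.
So $\langle p_n(\gamma),D_{Ub}\rangle_{2k}=\lambda$ for every orthogonal $U$.

Now $\rho_i$ is the squared distance from $g_i$ to the span of $g_1,\ldots,g_{i-1}$.
Conditionally on these vectors, it is the squared length of a standard Gaussian vector in dimension $n-i+1$.
In particular the $\rho_i$ are independent. Thus \eqref{e:h}, \eqref{e:ED}, and \eqref{e:GS} give
\begin{equation}
h_\gamma(n)=\oE\langle p_n(\gamma),D_g\rangle_{2k}
=\lambda\,\oE(\rho_1^{k+2}\rho_2^2\cdots\rho_k^2)=\lambda\mu(n),
\end{equation}
where
\begin{equation}
\mu(n):=\prod_{j=0}^{k+1}(n+2j)\prod_{i=1}^{k-1}(n-i)(n-i+2).
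\end{equation}
As this holds for all $n\geq k$, we have $h_\gamma=\lambda\mu$ as polynomials.

Finally, define $c\in W_k$ by $c_{1jj}=c_{j1j}=c_{jj1}=1$ for $j\in[k]$, all other entries being 0.
Then $g\mapsto D_g(c)$ is continuous and nonnegative, and it equals 1 at $g=b$.
So $p_k(\gamma)(c)>0$, whence $h_\gamma(k)>0$ and $\lambda>0$.
All factors of $\mu(y)$ are positive except $y-(k-1)$, which is negative.
So $h_\gamma(y)<0$, a contradiction.
\bx

\sect{s:proof}{Proof of the Theorem}

Necessity is immediate from Lemma \ref{l:der}, which expresses $f_c(\gamma\join{k}\gamma)$ as a sum of
squares of real numbers.

For sufficiency, assume that $f$ is weakly reflection positive, and put $n:=f(\lp)$ and $t:=f(\vartheta)$.
Lemma \ref{l:int} gives $n\in\oZ_+$.
By Lemma \ref{l:cs}, \eqref{e:h}, and \eqref{e:mon}, for each homogeneous $\gamma$ of degree $k$:
\begin{equation}\label{e:key}
k!\,f(\gamma)^2\leq t^k\sum_\alpha\alpha!\,q_\alpha^2,\quad\text{where }q:=p_n(\gamma).
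\end{equation}
If $t=0$, then $f$ vanishes on all graphs having a vertex, and we can take $c=0\in W_n$.
So let $t>0$. Then $n\geq1$, by \eqref{e:key} for $\gamma=\vartheta$.
Dividing each $f(G)$ by $t^{|V(G)|/2}$ corresponds to dividing the required model by $\sqrt t$.
So we may assume that $f(\vartheta)=1$ and that \eqref{e:key} holds with $t=1$.

Let $S$ be the unit sphere in $\oC^N$, and let $\|q\|$ be the maximum of $|q|$ on $S$. We first show that
\begin{equation}\label{e:sup}
|f(\gamma)|\leq\|p_n(\gamma)\|\quad\text{for each homogeneous }\gamma.
\end{equation}
Let $\gamma$ have degree $k$ and put $q:=p_n(\gamma)$.
Let $z\in\oC^N$ be random with density $\pi^{-N}e^{-|z|^2}$.
In polar coordinates one finds $\oE(z^\alpha\bar z^\beta)=\alpha!\,\delta_{\alpha\beta}$.
So by the multinomial theorem, $\oE|z|^{2k}/k!$ is the number of monomials of degree $k$, which is at most
$(k+1)^N$. Hence \eqref{e:key} yields
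\begin{equation}
f(\gamma)^2\leq\frac{\oE|q(z)|^2}{k!}\leq\frac{\oE|z|^{2k}}{k!}\,\|q\|^2\leq(k+1)^N\|q\|^2.
\end{equation}
Applied to $\gamma^m$, this gives $|f(\gamma)|\leq(km+1)^{N/(2m)}\|q\|$. Letting $m\to\infty$ proves \eqref{e:sup}.

Next, let $S_\oR:=S\cap\oR^N$ be the unit sphere of $W_n$. Then
\begin{equation}\label{e:real}
\text{if $\gamma$ is homogeneous and $f(\gamma)=1$, then $|f_c(\gamma)|\geq1$ for some $c\in S_\oR$.}
\end{equation}
Indeed, put $q:=p_n(\gamma)$. For each $m\geq1$, \eqref{e:sup} applied to $\gamma\vartheta^m$ gives a point
$z\in S$ with $|q(z)|\,|\sum_az_a^2|^m\geq1$.
As $|\sum_az_a^2|\leq1$ on $S$, this point satisfies $|q(z)|\geq1$ and $|\sum_az_a^2|\geq\|q\|^{-1/m}$.
A subsequence of these points converges to some $z\in S$ with $|q(z)|\geq1$ and $|\sum_az_a^2|=1$.
Multiplying $z$ by a scalar of modulus 1 does not change $|q(z)|$, so we may assume that
$\sum_az_a^2=1=\sum_a|z_a|^2$. This forces $z$ to be real, which proves \eqref{e:real}.

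Now let $\FF\subseteq\GG$ be finite, and choose an integer $d$ with $2d\geq|V(G)|$ for all $G\in\FF$.
Since cubic graphs have an even number of vertices, we can define
\begin{equation}
\sigma:=\sum_{G\in\FF}\big(G\,\vartheta^{d-|V(G)|/2}-f(G)\vartheta^d\big)^2.
\end{equation}
Then $\sigma$ is homogeneous of degree $4d$, $f(\sigma)=0$, and
$f_c(\sigma)=\sum_{G\in\FF}(f_c(G)-f(G))^2$ for $c\in S_\oR$.
Choose $\varepsilon>0$ with $\varepsilon f_c(\sigma)\leq1$ for all $c\in S_\oR$.
By \eqref{e:real} for $\gamma:=\vartheta^{2d}-\varepsilon\sigma$, some $c\in S_\oR$ satisfies
$1-\varepsilon f_c(\sigma)\geq1$. So $f_c$ and $f$ agree on $\FF$.

Thus any finitely many of the closed sets $\{c\in S_\oR\mid f_c(G)=f(G)\}$, for $G\in\GG$, have a point in
common. As $S_\oR$ is compact, some $c$ lies in all of them, and then $f=f_c$.
\bx

\section*{References}
{\small
\begin{itemize}
\setlength{\itemsep}{0mm}
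\item[{[1]}] V. Bargmann, On a Hilbert space of analytic functions and an associated integral transform, Part I,
{\em Communications on Pure and Applied Mathematics} 14 (1961) 187--214.

\item[{[2]}] M.S. Bartlett, On the theory of statistical regression,
{\em Proceedings of the Royal Society of Edinburgh} 53 (1933) 260--283.

\item[{[3]}] B. Beauzamy, E. Bombieri, P. Enflo, H.L. Montgomery, Products of polynomials in many variables,
{\em Journal of Number Theory} 36 (1990) 219--245.

\item[{[4]}] P. B\"urgisser, M. Christandl, C. Ikenmeyer, Even partitions in plethysms,
{\em Journal of Algebra} 328 (2011) 322--329.

\item[{[5]}] M.H. Freedman, L. Lov\'asz, A. Schrijver,
Reflection positivity, rank connectivity, and homomorphism of graphs,
{\em Journal of the American Mathematical Society} 20 (2007) 37--51.

\item[{[6]}] T.W. Gamelin, {\em Uniform Algebras}, Prentice-Hall, Englewood Cliffs, N.J., 1969.

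\item[{[7]}] P. Hanlon, D. Wales, On the decomposition of Brauer's centralizer algebras,
{\em Journal of Algebra} 121 (1989) 409--445.

\item[{[8]}] P. de la Harpe, V.F.R. Jones,
Graph invariants related to statistical mechanical models: examples and problems,
{\em Journal of Combinatorial Theory, Series B} 57 (1993) 207--227.

\item[{[9]}] L. Isserlis, On a formula for the product-moment coefficient of any order of a normal frequency
distribution in any number of variables, {\em Biometrika} 12 (1918) 134--139.

\item[{[10]}] S. Matsumoto, General moments of the inverse real Wishart distribution and orthogonal Weingarten
functions, 2010, arXiv:1004.4717.

\item[{[11]}] P. Moustrou, C. Riener, R. Schabert,
Constructively describing orbit spaces of finite groups by few inequalities, 2024, arXiv:2407.08339.

\item[{[12]}] C. Procesi, G. Schwarz, Inequalities defining orbit spaces,
{\em Inventiones Mathematicae} 81 (1985) 539--554.

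\item[{[13]}] G. Regts, A. Schrijver, B. Sevenster, On partition functions for 3-graphs,
{\em Journal of Combinatorial Theory, Series B} 121 (2016) 421--431.

\item[{[14]}] G. Regts, A. Schrijver, B. Sevenster,
On the existence of real R-matrices for virtual link invariants, 2015, arXiv:1503.01882.

\item[{[15]}] B. Szegedy, Edge coloring models and reflection positivity,
{\em Journal of the American Mathematical Society} 20 (2007) 969--988.
\end{itemize}
}

\end{document}
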